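\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A_\ell}
\newcommand{\cF}{\mathcal F_q}
\newcommand{\Fc}{\mathcal F_{comb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Fusion rings from the linkage principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Stroppel identified the fusion rings of tilting modules in types
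$A$ and $C$ with rings defined by non-commutative Schur polynomials, and found
presentations in all classical types and in type $G_2$. We give short proofs of
these results. Apart from the basic properties of tilting modules we use only
the linkage principle and classical character formulas. In particular we need
no translation functors, and we assume neither the Andersen--Paradowski fusion
rule nor the classification of negligible tilting modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The fusion rings attached to a simple Lie algebra have many explicit
descriptions, see e.g.\ \cite{BR}, \cite{BK}, \cite{Dou}, \cite{Gep},
\cite{GW}, \cite{KS}. In type $A$, Korff and Stroppel \cite{KS} showed by the
Bethe Ansatz that the fusion product is computed by Schur polynomials in
particle hopping operators. Andersen and Stroppel \cite{AS} proved this for the
fusion ring of tilting modules for a quantum group at a root of unity. They also
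gave a symplectic analogue, and presentations for the classical types and $G_2$
at roots of unity of both even and odd order. Their starting point is the
multiplicity formula of \cite{AP}, \cite{GM}, which rests on the construction of
tilting modules by translation functors.

In this paper we reprove these theorems by computing in the character ring. For
the main one, the identification in type $A$, the multiplicity formula turns out
to be unnecessary. Its entire proof consists of Lemma~\ref{link} and
Section~\ref{gl}.

We now describe the method. The fusion ring $\cF$ is the quotient of the
character ring by the span $I_\ell$ of the characters of negligible tilting
modules. The linkage principle shows at once that singular Weyl characters
vanish in $\cF$, and that those in the fundamental alcove stay linearly
independent. In type $A$ a forbidden hop always produces a singular weight.
Hence the space of particle configurations embeds into $\cF$ as an ideal. This
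ideal contains $1$, and the theorem follows.

For the other types we do need the fusion rule. We obtain it by multiplying a
singular character by a Weyl group orbit sum. A leading term argument then
produces generators of $I_\ell$. To reduce their number, \cite{AS} uses a
separate Jacobi--Trudi computation in each of the types $A$, $B$, $C$, and two
inductions on six product formulas in type $G_2$. We replace the former by one
application of Cramer's rule, and the latter by one polynomial identity.

The statements are those of \cite{AS} and \cite{AP}. For roots of unity
corresponding to integral levels, the presentations in types $A$ and $C$ and one
of those for $G_2$ are older, see \cite{Gep}, \cite{BR}, \cite{BK}, \cite{Dou}.
Several ideas are borrowed as well. The use of the Pieri rule in type $A$ goes
back to \cite{GW}, and deducing commutativity of the operators from that of
$\cF$ is the idea of \cite{AS}. Our orbit sum argument imitates on characters
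the translation out of a wall \cite[II.7]{Ja}. The leading term argument is that
of \cite[\S3]{BR} and \cite[Proposition 2.4]{AS}. Linearity of Weyl's formula
over the character ring is also the basis of the computations in \cite{Dou}.
Three formulas in \cite{AS} need small corrections, which we record in
Remarks~\ref{remA} and~\ref{remC}.

Section~2 contains the arguments common to all types. Sections~3 and~4 give the
combinatorial descriptions and the presentations in types $A$ and $C$.
Section~5 treats types $D$ and $B$, and Section~6 type $G_2$.

\section{The fusion rule via characters}

Let $\mathfrak g$ be $\mathfrak{gl}_n$ with $n\ge2$, or a simple Lie algebra of
classical type or of type $G_2$. We write $X\supset X^+$ for the integral and
the dominant weights, $\omega_i$ for the fundamental weights, $W$ for the Weyl
group and $\rho$ for half the sum of the positive roots. Short roots have
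$(\alpha,\alpha)=2$.

The group ring $\Z[X]$ has basis $x^\la$, $\la\in X$. Put $K=\Z[X]^W$. For
simple $\mathfrak g$ this is the polynomial ring on the fundamental characters.
Weyl's formula defines a map
\[
\chi:\Z[X]\to K,\qquad
\chi(f)=\frac{\sum_{w\in W}\sgn(w)\,w(x^\rho f)}{\sum_{w\in W}\sgn(w)\,x^{w\rho}} .
\]
The characters $\chi(\la)=\chi(x^\la)$ alternate under the dot action of $W$,
and those with $\la\in X^+$ form a basis of $K$. The map $\chi$ is visibly
$K$-linear, that is,
\begin{equation}\label{lin}
f\,\chi(\mu)=\sum_\nu f_\nu\,\chi(\mu+\nu)
\qquad\text{for } f=\sum_\nu f_\nu x^\nu\in K,\ \mu\in X .
\end{equation}

\subsection{Alcoves}
Let $q\in\C$ be a root of unity, $\ell$ the order of $q^2$, and $\ell_\alpha$
the order of $q^{(\alpha,\alpha)}$. The {\it affine Weyl group} $W_\ell$ is
generated by the reflections in the hyperplanes
$\langle\la+\rho,\alpha^\vee\rangle\in\ell_\alpha\Z$. Weights on these
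hyperplanes are {\it singular}. Let $\theta$ be the highest short root if all
$\ell_\alpha$ are equal, and the highest root otherwise. Define the {\it level}
$\lev(\la)=\langle\la,\theta^\vee\rangle$ and put $k=\ell_\theta-1-\lev(\rho)$.
The weights in the open {\it fundamental alcove} are then
\[
\cA=\{\la\in X^+\mid \lev(\la)\le k\},
\]
see \cite[\S2]{Saw}. As in \cite{AS} we assume that this set is non-empty, i.e.\
$k\ge0$. In the usual coordinates $\la=\sum\la_i\eps_i$ the data are as follows.
\[
\begin{array}{l|c|c|c}
\text{type}&\lev(\la)&\lev(\omega_1),\lev(\omega_2),\dots&k\\ \hline
A_{n-1}&\la_1-\la_n&1,\dots,1&\ell-n\\
B_n,\ \ell\text{ odd}&2\la_1&2,\dots,2,1&\ell-2n\\
B_n,\ \ell\text{ even}&\la_1+\la_2&1,2,\dots,2,1&\ell/2-2n+1\\
C_n,\ \ell\text{ odd}&\la_1+\la_2&1,2,\dots,2&\ell-2n\\
C_n,\ \ell\text{ even}&\la_1&1,\dots,1&\ell/2-n-1\\
D_n&\la_1+\la_2&1,2,\dots,2,1,1&\ell-2n+2\\
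G_2,\ 3\nmid\ell&&2,3&\ell-6\\
G_2,\ 3\mid\ell&&1,2&\ell/3-4
\end{array}
\]

\subsubsection{Warning}
In \cite{AS} the letter $\ell$ stands for the order of $q$. In types $A$, $D$
and $G_2$ this changes the formula for $k$ but not its value. In types $B$ and
$C$ the alcove called $\cA$ there is the one in our table with the same index
$\ell$. So the table contains all cases of \cite{AS}.

\subsection{The fusion ring $\cF$}
Let $U_q$ be Lusztig's divided power quantum group for $\mathfrak g$. We use the
following standard facts about its tilting modules, see \cite{Atensor},
\cite{Par}, \cite{Alink}, and \cite[\S3]{Saw} for an account at arbitrary roots
of unity.
\begin{itemize}
\item Tilting modules are closed under tensor products and direct summands. The
indecomposable ones $T_q(\la)$ are indexed by their highest weights
$\la\in X^+$.
\item ({\it Linkage.}) The character $\ch T_q(\la)$ is $\chi(\la)$ plus a sum of
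terms $\chi(\mu)$ with $\mu<\la$ dominant and $\mu\in W_\ell\cdot\la$.
\end{itemize}
For $\mathfrak{gl}_n$ they follow from the case of $\mathfrak{sl}_n$ by grading
modules by $\sum\la_i$. In particular $\ch$ identifies the split Grothendieck
ring of tilting modules with $K$.

A tilting module is {\it negligible} if all its endomorphisms have quantum trace
zero. Taking partial traces shows that these modules form a tensor ideal. Their
characters therefore span an ideal $I_\ell\subset K$, and the {\it fusion ring}
is $\cF=K/I_\ell$. An endomorphism of $T_q(\la)$ is a scalar plus a nilpotent
map, so $T_q(\la)$ is negligible if and only if $\dim_qT_q(\la)=0$. The images
of the remaining $T_q(\la)$ form the {\it standard basis} of $\cF$. The quantum
dimension is the specialization $x^\nu\mapsto q^{(2\rho,\nu)}$ of the character.
By Weyl's formula
\begin{equation}\label{qdim}
\dim_q\chi(\la)=\prod_{\alpha>0}
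\frac{q^{(\la+\rho,\alpha)}-q^{-(\la+\rho,\alpha)}}{q^{(\rho,\alpha)}-q^{-(\rho,\alpha)}} .
\end{equation}
The numerator vanishes exactly when $\la$ is singular, and the denominator is
non-zero since $0\in\cA$.

For any $\la\in X$ let $[\la]$ be the image of $\chi(\la)$ in $\cF$. For a
$W_\ell$-orbit $O\subset X$ let $\mathcal F_O$ be the span of the $[\la]$ with
$\la\in O$.

\begin{lemma}\label{link}
We have $\cF=\bigoplus_O\mathcal F_O$. If $\la$ is singular, then $[\la]=0$. The
$[\la]$ with $\la\in\cA$ are distinct members of the standard basis.
\end{lemma}

\begin{proof}
By linkage, the $\ch T_q(\la)$ with $\la\in O\cap X^+$ form a basis of the span
of the $\chi(\la)$, $\la\in O$. This gives the decomposition. If $O$ is
singular, all these $T_q(\la)$ are negligible by \eqref{qdim}, so
$\mathcal F_O=0$. If $\la\in\cA$, every dominant $\mu<\la$ also lies in $\cA$,
and hence in another orbit. Thus $\ch T_q(\la)=\chi(\la)$, and this has non-zero
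quantum dimension.
\end{proof}

This is all that Section~\ref{gl} requires. For the other types we deduce the
fusion rule of \cite{AP}.

\begin{thm}\label{rule}
We have $[w\cdot\la]=\sgn(w)[\la]$ for all $w\in W_\ell$ and $\la\in X$. Hence
the $[\la]$ with $\la\in\cA$ form a basis of $\cF$, and $T_q(\la)$ is negligible
if and only if $\la\notin\cA$.
\end{thm}

\begin{proof}
By Lemma~\ref{link} it suffices to show that $[w\cdot\la]+[ws\cdot\la]=0$ when
$\la\in\cA$ and $s$ is the reflection in a wall of the fundamental alcove.
Choose a weight $\mu$ in the closed alcove which lies on this wall and on no
other. For the $i$-th finite wall take $-\omega_i$. For the upper wall take any
dominant weight of level $k+1$. One exists by the table, since $k\neq0$ for
$G_2$ with $3\nmid\ell$.

Let $O=W_\ell\cdot\la$. A point of $O$ nearest to $\mu$ is not strictly
separated from $\mu$ by any reflecting hyperplane, for otherwise its mirror
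image would be nearer. So it lies in one of the two alcoves whose closures
contain $\mu$. Thus $\la$ and $s\cdot\la$ are the only points of $O$ at distance
$\|\la-\mu\|$ from $\mu$.

Now multiply $[w\cdot\mu]=0$ by the orbit sum $\sum_{\nu\in W(\la-\mu)}x^\nu$.
As the linear part of $w$ lies in $W$, formula \eqref{lin} gives
\[
\sum_{\nu\in W(\la-\mu)}[w\cdot(\mu+\nu)]=0 .
\]
The points $\mu+\nu$ are all at distance $\|\la-\mu\|$ from $\mu$, and they
include $\la$ and $s\cdot\la$. The component of this sum in $\mathcal F_O$ is
therefore $[w\cdot\la]+[ws\cdot\la]$.
\end{proof}

\subsection{Generators of $I_\ell$}
Here $\mathfrak g$ is simple. Let $\Lambda_1$ be the set of dominant weights of
level $k+1$. Let $\Lambda_2$ be the set of dominant weights of level $k+2$ which
involve no fundamental weight of level $1$.

\begin{prop}\label{gen}
The ideal $I_\ell$ is generated by elements $g_\mu$,
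$\mu\in\Lambda_1\cup\Lambda_2$, where $g_\mu=\chi(\mu)$ for $\mu\in\Lambda_1$,
and $g_\mu$ may be taken to be either $\ch T_q(\mu)$ or
$\chi(\mu)+\chi(\mu-\theta)$ for $\mu\in\Lambda_2$.
\end{prop}

\begin{proof}
The upper wall contains $\Lambda_1$ and reflects $\mu\in\Lambda_2$ to
$\mu-\theta$. So all $g_\mu$ lie in $I_\ell$, by Lemma~\ref{link} and
Theorem~\ref{rule}. If $\Lambda_2\ne\emptyset$, then $\theta$ is $\omega_1$ or
$\omega_2$, so $\mu-\theta$ is dominant or $\chi(\mu-\theta)=0$. Thus $g_\mu$ is
always $\chi(\mu)$ plus lower terms.

Given $\la\in X^+\setminus\cA$, subtract fundamental weights for as long as the
result stays in $X^+\setminus\cA$. We arrive at some
$\mu\in\Lambda_1\cup\Lambda_2$. Indeed, stopping at level $k+3$ could happen
only for $G_2$ with $3\nmid\ell$, at a multiple of $\omega_2$, and there
$3\nmid k$. Now $g_\mu\chi(\la-\mu)$ is $\chi(\la)$ plus lower terms. By
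induction on the dominance order, the $\chi(\la)$ with $\la\in\cA$ span $K$
modulo the ideal generated by the $g_\mu$. They are linearly independent modulo
$I_\ell$, so the two ideals agree.
\end{proof}

\section{The descriptions in Type $A$}

\subsection{The combinatorial ring for $\mathfrak{gl}_n$}\label{gl}
Here $X=\Z^n$, and we put $x_i=x^{\eps_i}$ and $\eps=\eps_1+\dots+\eps_n$. For
$\mu\in X$ let
\[
m_0=k-\mu_1+\mu_n,\qquad m_i=\mu_i-\mu_{i+1}\quad(0<i<n).
\]
Then $\mu\in\cA$ if and only if all $m_i\ge0$, and $\mu$ is singular if some
$m_i=-1$. We think of $m_i$ as the number of particles at site $i$ of a circle
with sites $0,\dots,n-1$.

On the span $\Z[\cA]$ of the $x^\mu$, $\mu\in\cA$, define
$\ba_i(x^\mu)=x^{\mu+\eps_{i+1}}$ if $\mu+\eps_{i+1}\in\cA$, and
$\ba_i(x^\mu)=0$ otherwise. Thus $\ba_i$ moves a particle from site $i$ to the
next site, and gives zero if site $i$ is empty.

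A proper subset $J$ of the circle is a union of maximal {\it runs} of
consecutive sites. Let $\ba_J$ be the product of the $\ba_i$, $i\in J$, in which
$\ba_i$ acts before $\ba_{i+1}$ within each run (indices modulo $n$). Different
runs affect different sites, so their order is immaterial. Following \cite{KS},
put
\[
\be_j=\sum_{|J|=j}\ba_J\quad(0\le j<n),\qquad \be_n(x^\mu)=x^{\mu+\eps},
\]
and $\be_j=0$ for all other $j$. For $\la\in X^+$ let $\la^t$ be the transpose
of the partition $\la-\la_n\eps$, and set
\[
\bs_\la=\be_n^{\la_n}\det\bigl(\be_{\la^t_i-i+j}\bigr).
\]
The {\it combinatorial fusion ring} $\Fc(\mathfrak{gl}_n)$ is $\Z[\cA]$ with the
product $x^\la\star x^\mu=\bs_\la(x^\mu)$.

\begin{thm}[{\cite[Theorem 3.1]{AS}}]\label{thmA}
The $\be_j$ commute, so that $\bs_\la$ is well defined. The map
$\Phi:x^\mu\mapsto[\mu]$ is a ring isomorphism
$\Fc(\mathfrak{gl}_n)\to\cF(\mathfrak{gl}_n)$.
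\end{thm}

\begin{proof}
By Lemma~\ref{link}, $\Phi$ is injective. Put $\eps_J=\sum_{i\in J}\eps_{i+1}$.
Adding $\eps_J$ to $\mu\in\cA$ lowers $m_i$ by one at the first site $i$ of each
run of $J$. If all these sites are occupied, then each run passes one particle
along, and $\ba_J(x^\mu)=x^{\mu+\eps_J}$. If one of them is empty, then
$\ba_J(x^\mu)=0$ and $\mu+\eps_J$ is singular. In both cases
$\Phi(\ba_Jx^\mu)=[\mu+\eps_J]$.

Summing over $J$ and using \eqref{lin}, we see that $\Phi$ intertwines $\be_j$
with multiplication by the $j$-th elementary symmetric polynomial in
$x_1,\dots,x_n$. The same is clear for $j=n$. Hence the $\be_j$ commute, and the
dual Jacobi--Trudi identity \cite[(A.6)]{FH} gives
\[
\Phi(\bs_\la x^\mu)=[\la][\mu]\qquad\text{for all }\la\in X^+,\ \mu\in\cA .
\]
Taking $\mu=0$ shows that $\Phi$ is surjective. Taking $\la\in\cA$ shows that it
is multiplicative.
\end{proof}

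\subsection{The combinatorial ring for $\mathfrak{sl}_n$}
All our operators commute with translation by $\eps$. They therefore act on
$\Z[\cA/\Z\eps]$ and define a ring $\Fc(\mathfrak{sl}_n)$.

\begin{thm}[{\cite[Theorem 3.2]{AS}}]
There are ring isomorphisms, compatible with the bases,
\[
\cF(\mathfrak{sl}_n)\simeq\Fc(\mathfrak{sl}_n)\simeq
\Fc(\mathfrak{gl}_n)/(x^\eps-1)\simeq\cF(\mathfrak{gl}_n)/([\eps]-1).
\]
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thmA}, read in $X=\Z^n/\Z\eps$, gives the first. The
second holds because $x^\eps\star x^\mu=x^{\mu+\eps}$, and the third is induced
by $\Phi$.
\end{proof}

\subsection{Presentation by hook characters}
The next identity, a relative of Giambelli's formula, will serve in three types.
Fix an integer $m\ge1$ and put $H_j=\chi(m,1^{j-1},0^{n-j})$ for $1\le j\le n$,
in $\eps$-coordinates.

\begin{lemma}\label{cramer}
For $\mathfrak{gl}_n$, $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$, and any
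integers $\la_2,\dots,\la_n$, the identity
\[
\chi(m+r,\la_2,\dots,\la_n)=\sum_{j=1}^n(-1)^{j-1}H_j\;\chi(r+1-j,\la_2,\dots,\la_n)
\]
holds with $r=0$. For $\mathfrak{gl}_n$ it holds for all $r\in\Z$.
\end{lemma}

\begin{proof}
Let $v_a$ be the column vector with entries $x_i^a$ for $\mathfrak{gl}_n$, and
$x_i^a-x_i^{-a}$ in the other two cases. In all three cases $\rho_j=\rho_1+1-j$,
and Weyl's formula reads
\[
\chi(\la)=\det(v_{\la_1+\rho_1},\dots,v_{\la_n+\rho_n})/\det(v_{\rho_1},\dots,v_{\rho_n}).
\]
So Cramer's rule says that $v_{m+\rho_1}=\sum_j(-1)^{j-1}H_j\,v_{\rho_j}$.
Substitute this into the first column of the numerator. For $\mathfrak{gl}_n$ we
may first multiply the $i$-th entries by $x_i^r$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{AS}}]\label{presA}
For $\mathfrak{sl}_n$ we have
\[
I_\ell=\langle\chi(k\omega_1+\omega_j)\mid1\le j<n\rangle
=\langle\chi(s\omega_1)\mid k<s<k+n\rangle .
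\]
\end{thm}

\begin{proof}
Take $m=k+1$, so that $H_j=\chi(k\omega_1+\omega_j)$. As $\Lambda_2=\emptyset$,
the ideal is generated by the $\chi(\la)$ with $\la$ dominant, $\la_1=m$ and
$\la_n=0$. These include $H_1,\dots,H_{n-1}$. By Lemma~\ref{cramer} they all lie
in $\langle H_1,\dots,H_{n-1}\rangle$, since the determinant in the term $j=n$
has two equal columns.

Next let $h_s=\chi(s\omega_1)$, so that $h_0=1$ and $h_s=0$ for $-n<s<0$. The
lemma gives $h_{m+r}=\sum_{j\le r+1}(-1)^{j-1}H_jh_{r+1-j}$ for $0\le r\le n-2$.
This is a triangular change of generators with diagonal entries $\pm1$.
\end{proof}

\begin{remark}\label{remA}
In \cite{AS} the operator $\be_n$ is declared to be the identity. This is right
for $\mathfrak{sl}_n$, but for $\mathfrak{gl}_n$ the relation
$[\eps][\mu]=[\mu+\eps]$ forces the definition above. Likewise
Theorem~\ref{presA} is printed there with $\mathfrak{gl}_n$, whose fusion ring
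has infinite rank, in place of $\mathfrak{sl}_n$.
\end{remark}

\section{The descriptions in Type $C$}
Now let $\mathfrak g=\mathfrak{sp}_{2n}$. The condition $k\ge0$ means $\ell>2n$.

\subsection{The combinatorial ring}
Put $\eps_{n+i}=-\eps_i$ and $\eps_J=\sum_{j\in J}\eps_j$ for
$J\subset\{1,\dots,2n\}$. Let $\pi:\Z[X]\to\Z[\cA]$ send $x^\la$ to
$\sgn(w)x^{w\cdot\la}$ if $w\in W_\ell$ and $w\cdot\la\in\cA$, and to zero if
$\la$ is singular. The operators of \cite[\S4]{AS} on $\Z[\cA]$ are
\[
\be_i(x^\mu)=\sum_{|J|=i}\pi(x^{\mu+\eps_J}).
\]
We use this formula for all $i\in\Z$, so that $\be_{2n-i}=\be_i$ and $\be_i=0$
for $i<0$. For $\la\in\cA$ with transpose partition $\la^t$ put
\begin{equation}\label{spschur}
\bs_\la=\det\bigl(\be_{\la^t_i-i+j}-\be_{\la^t_i-i-j}\bigr)_{1\le i,j\le\la_1}.
\end{equation}
Let $\Fc(\mathfrak{sp}_{2n})$ be $\Z[\cA]$ with the product
$x^\la\star x^\mu=\bs_\la(x^\mu)$.

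\begin{thm}[{\cite[Proposition 4.1 and Theorem 4.2]{AS}}]
For every $\ell>2n$ the $\be_i$ commute, and $\Phi:x^\mu\mapsto[\mu]$ is a ring
isomorphism $\Fc(\mathfrak{sp}_{2n})\to\cF(\mathfrak{sp}_{2n})$.
\end{thm}

\begin{proof}
By Theorem~\ref{rule}, $\Phi$ is bijective and $\Phi(\pi(x^\la))=[\la]$ for all
$\la\in X$. We conclude as in \cite{AS}. By \eqref{lin}, $\Phi$ turns $\be_i$
into multiplication by the $i$-th elementary symmetric polynomial in
$x_1^{\pm1},\dots,x_n^{\pm1}$. The determinant \eqref{spschur} formed from these
polynomials equals $\chi(\la)$, see \cite[Corollary 24.24]{FH}.
\end{proof}

\begin{remark}\label{remC}
The determinant printed in \cite{AS} is $\det(\be'_{\la^t_i-i+j})$ with
$\be'_i=\be_i-\be_{i-2}$. For $\la=2\omega_1$ it gives $\chi(2\omega_1)+1$. It
has to be replaced by \eqref{spschur}, in accordance with the result of
\cite{FH} quoted there.
\end{remark}

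\subsection{Presentations}

\begin{thm}[{\cite[Theorems 4.3 and 4.4]{AS}}]
If $\ell$ is even, then
$I_\ell=\langle\chi(k\omega_1+\omega_j)\mid1\le j\le n\rangle$. If $\ell$ is
odd, then $I_\ell=\langle\chi(\la)\mid\la\in X^+,\ \la_1+\la_2=k+1\rangle$.
\end{thm}

\begin{proof}
We have $\Lambda_2=\emptyset$: in the even case all $\omega_i$ have level $1$,
and in the odd case $k$ is odd. Apply Proposition~\ref{gen}, followed in the
even case by Lemma~\ref{cramer} with $m=k+1$.
\end{proof}

\section{Presentations in Types $D$ and $B$}
Let $\mathfrak g$ be $\mathfrak{so}_{2n}$ or $\mathfrak{so}_{2n+1}$.

\begin{thm}[{\cite[Theorems 5.1 and 6.1]{AS}}]\leavevmode
\begin{enumerate}
\item In type $D_n$, and in type $B_n$ with $\ell$ even, $I_\ell$ is generated
by the $\chi(\la)$ with $\la\in X^+$ and $\la_1+\la_2=k+1$, together with the
following elements if $k$ is even: the $\ch T_q(\mu)$ for which $\mu$ is a sum
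of $k/2+1$ fundamental weights of level $2$.
\item In type $B_n$ with $\ell$ odd, $I_\ell$ is generated by the $\chi(\la)$
with $\la\in X^+$ and $2\la_1=k+1$. It is also generated by the $n$ characters
\[
\chi\bigl(\tfrac{k-1}2\omega_1+\omega_j\bigr)\quad(1\le j<n),\qquad
\chi\bigl(\tfrac{k-1}2\omega_1+2\omega_n\bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) restates Proposition~\ref{gen}. So does the first claim in (2), because
$k$ is odd there. The $n$ displayed characters are the $H_j$ for $m=(k+1)/2$, so
the second claim follows from Lemma~\ref{cramer}.
\end{proof}

For even $k$ the lists in \cite{AS} contain further characters $\ch T_q(\mu)$
with $\mu\notin\cA$. These lie in $I_\ell$ by Theorem~\ref{rule}, so the longer
lists generate $I_\ell$ as well.

\section{The exceptional type $G_2$}
We write $\chi(a,b)=\chi(a\omega_1+b\omega_2)$, where $\omega_1$ is the highest
short root and $\omega_2$ the highest root.

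\begin{thm}[{\cite[Theorem 7.1]{AS}}]
If $3\mid\ell$, then $I_\ell$ is generated by
\[
\begin{cases}
\chi(0,\frac{k+1}2),\ \chi(2,\frac{k-1}2),\ \chi(4,\frac{k-3}2)
&\text{for $k$ odd},\\[2pt]
\chi(0,\frac k2+1)+\chi(0,\frac k2),\ \chi(1,\frac k2),\ \chi(3,\frac k2-1)
&\text{for $k$ even}.
\end{cases}
\]
If $3\nmid\ell$, it is generated by the $\chi(a,b)$ with $2a+3b=k+1$ and the
$\chi(a,b)+\chi(a-1,b)$ with $2a+3b=k+2$. Here $a,b\ge0$ and $\chi(-1,b)=0$.
\end{thm}

\begin{proof}
For $3\nmid\ell$ we have $\theta=\omega_1$, and the claim is
Proposition~\ref{gen}.

Let $3\mid\ell$. Then $\theta=\omega_2$ is orthogonal to the short simple root
$\alpha=2\omega_1-\omega_2$. In $\Z[\frac12X]$ put
\[
u=x^{\alpha/2}+x^{-\alpha/2},\qquad v=x^{\theta/2}+x^{-\theta/2},\qquad
z=x^{(k+1)\theta/2}.
\]
The short roots are $\pm\alpha$, $\frac12(\pm\alpha\pm\theta)$, and the long
roots are $\pm\theta$, $\frac12(\pm3\alpha\pm\theta)$. Adding $2$ to each of the
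two orbit sums, we see that $p=u^2+uv$ and $r=v^2+u^3v-3uv$ lie in $K$.
Expanding gives
\begin{equation}\label{five}
u^5=(p+4)u^3-(4p+r)u+pv .
\end{equation}
Multiplying by $u$ and substituting $uv=p-u^2$ shows that
$u^6\in K+Ku^2+Ku^4$.

For $a\equiv k+1\pmod2$ let $c_a=\chi(zx^{a\alpha/2})=\chi(a,\frac{k+1-a}2)$.
These characters are singular, so they lie in $I_\ell$. By
Proposition~\ref{gen}, $I_\ell$ is generated by the $c_a$ with $a\ge0$, together
with $\chi(zv)=\chi(0,\frac k2+1)+\chi(0,\frac k2)$ if $k$ is even. Reflection
in $\alpha$ gives $c_{-a-2}=-c_a$. Hence the $\gamma_a=\chi(zu^a)$, $a\ge0$, are
unitriangular combinations of the $c_a$, $a\ge0$.

As $\chi$ is $K$-linear, we have
$\gamma_{a+6}\in\langle\gamma_a,\gamma_{a+2},\gamma_{a+4}\rangle$. For odd $k$
it follows that
$I_\ell=\langle\gamma_0,\gamma_2,\gamma_4\rangle=\langle c_0,c_2,c_4\rangle$.
For even $k$ we get $I_\ell=\langle\chi(zv),\gamma_1,\gamma_3,\gamma_5\rangle$,
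and $\gamma_5$ is redundant by \eqref{five}. Thus
$I_\ell=\langle\chi(zv),c_1,c_3\rangle$.
\end{proof}

\end{document}
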